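\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\SR}{\mathcal R}

\begin{document}

\title[Sums of squares of continuous functions regular after blowings-up]{Sums of squares of continuous functions in the plane regular after blowings-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fichou, Monnier and Quarez proved a Positivstellensatz without denominator for the continuous rational functions on the plane which are regular after one stage of blowings-up. We give a short proof, in which a single identity restores continuity at all the poles at once. It works for any number of stages. We also recover the explicit common denominator given in their theorem.
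\end{abstract}

\maketitle

\section{Introduction}

A non-negative rational function is a sum of squares of rational functions, but the terms of the sum may be much less regular than the function itself. Continuous rational functions, also called regulous, form a natural setting in which to ask how much regularity can be kept. They were used by Kucharz \cite{Ku} to study maps into spheres, and their theory was developed by Koll\'ar and Nowak \cite{KN} and by Fichou, Huisman, Mangolte and Monnier \cite{FHMM}. On the plane, they are filtered by the rings $\SR^0_{[l]}(\R^2)$, where $l$ counts the stages of blowings-up needed to make a function regular.

\vskip 5mm

Fichou, Monnier and Quarez \cite[Thm.~6.9]{FMQ} showed that every non-negative element of $\SR^0_{[1]}(\R^2)$ is a sum of squares in that ring, and they specified a common denominator for the terms. Their proof rests on a description of $\SR^0_{[1]}(\R^2)$ by the initial forms of denominators, on Delzell's theorem about bad points \cite{De}, and on an induction over the poles, which rewrites the numerator and the denominator separately while keeping track of an auxiliary polynomial. They left the case $l>1$ open.

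The later results known to us concern other rings. Banecki and Kowalczyk \cite{BK} proved that four squares suffice in the ring of all regulous functions on the plane, with no control on the blowings-up. They also showed that, for $k\geq1$, a non-negative regulous function of class $C^k$ need not be a sum of squares of such functions. Kowalczyk \cite{Kow} bounded by twelve the number of squares needed for regular functions on a blown-up plane, but those squares need not come from continuous functions on the plane.

\vskip 5mm

Our proof is based on the identity
\begin{equation}\label{key}
f=\left(\frac{2\lambda f}{f+\lambda^2}\right)^2+\left(\frac{f-\lambda^2}{f+\lambda^2}\right)^2 f,
\end{equation}
a form of the rational parametrisation of the circle. If $\lambda$ is a positive polynomial, the first term is the square of a function as regular as $f$. By interpolation, we can choose $\lambda$ so that the second term vanishes at every pole of $f$. Now the terms of a sum of squares tend to zero wherever the sum does, as was already used in \cite[Prop.~6.5]{FMQ}. So continuity comes for free, with no induction and no local study of the denominators. This gives the Positivstellensatz in $\SR^0_{[l]}(\R^2)$ for every $l$ (Theorem \ref{main}).

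The assertion of \cite[Thm.~6.9]{FMQ} about the denominator is proved independently (Theorem \ref{denom}). There we keep from \cite{FMQ} the idea of using Lagrange's identity at each pole. We apply it directly to the vector of fractions, which reduces their key lemma to one formula.

\vskip 5mm

No result of \cite{FMQ} is used. About sums of squares, the two proofs assume only the classical theorems of Hilbert and Cassels stated in Section \ref{upstairs}, which say nothing about continuity or blowings-up.

\section{Regulous functions and blowings-up}

A function $f:\R^2\to\R$ is \emph{regulous} if it is continuous and coincides with a rational function on a non-empty Zariski open set. We identify a rational function with its continuous extension when there is one, and we write $\Z(f)$ for the real zero set of $f$.

Let $\pi:X\to\mathbb A^2_{\R}$ be a composition of blowings-up at real points, and let $M=X(\R)$. A rational function $g\in\R(x,y)=\R(X)$ is \emph{regular on $M$} if it lies in the local ring of $X$ at every point of $M$.

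\begin{defn}[\cite{FMQ}]
The map $\pi$ has at most $l$ stages if it is a composition of $l$ blowings-up, each centred at a finite set of real points. The ring $\SR^0_{[l]}(\R^2)$ consists of the regulous functions which are regular on $M$ for some $\pi$ with at most $l$ stages.
\end{defn}

By a curve of $X$ we mean an irreducible curve over $\R$, with or without real points. A curve of $X$ is either exceptional, hence isomorphic to $\mathbb P^1_{\R}$, or the strict transform of $\{r=0\}$ for an irreducible $r\in\R[x,y]$. In the second case, the order of $g$ along the curve is the exponent of $r$ in $g$. As the local rings of the smooth surface $X$ are factorial, \emph{$g$ is regular on $M$ if and only if it has no pole along any curve containing a real point.}

\section{Hilbert's $17$-th problem in the rings $\SR^0_{[l]}(\R^2)$}

\subsection{On the blown-up plane}\label{upstairs}

We use the following two theorems.
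\begin{itemize}
\item (Hilbert \cite{Hi}; see also \cite{La,Pf}.) A non-negative polynomial in $\R[x,y]$ is a sum of four squares in $\R(x,y)$.
\item (Cassels \cite{Ca}.) Let $K$ be a field of characteristic different from $2$. An element of $K[y]$ which is a sum of $n$ squares in $K(y)$ is a sum of $n$ squares in $K[y]$.
\end{itemize}
They have a well-known consequence (compare \cite{De} and \cite[\S3]{Kow}).

\begin{lem}\label{poly}
If $P\in\R[x,y]$ is non-negative, then $s^2P=h_1^2+\cdots+h_4^2$ for some polynomials $h_i$ and some polynomial $s$ without real zero.
\end{lem}

\begin{proof}
The two theorems, with $K=\R(x)$, give such an identity with $s\in\R[x]\setminus\{0\}$. Take $s$ of least degree. If $s$ had a real root $c$, every $h_i$ would vanish on the line $x=c$, and we could divide $s$ and the $h_i$ by $x-c$.
\end{proof}

\begin{prop}\label{regular}
A non-negative regulous function $f$ which is regular on $M$ is a sum of four squares of functions regular on $M$.
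\end{prop}

\begin{proof}
Write $f=p/q$ with $p,q$ coprime. Lemma \ref{poly}, applied to $pq=q^2f$, gives $f=g_1^2+\cdots+g_4^2$ with $g_i=h_i/(sq)$. Let $C$ be a curve of $X$ containing a real point. We check that $g_i$ has no pole along $C$.

If $C$ is exceptional, it has infinitely many real points. A pole along $C$ would make $g_i$ unbounded near a general one, whereas $g_i^2\leq f$.

If $C$ is the strict transform of $\{r=0\}$, then $r$ has a real zero, so $r$ does not divide $s$. Nor does it divide $q$, since $f$ has no pole along $C$ and $p,q$ are coprime.
\end{proof}

\subsection{Back to the plane}

The functions $g_i$ may be discontinuous at the points of $\R^2$ which were blown up. Identity \eqref{key} corrects this.

\begin{thm}\label{main}
Let $l\in\N$. Every non-negative $f\in\SR^0_{[l]}(\R^2)$ is a sum of five squares in $\SR^0_{[l]}(\R^2)$.
\end{thm}

\begin{proof}
Choose $\pi$ with at most $l$ stages such that $f$ is regular on $M$, and let $S\subset\R^2$ be the finite set over which $\pi$ is not an isomorphism. By Proposition \ref{regular}, $f=g_1^2+\cdots+g_4^2$ with $g_i$ regular on $M$.

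Take a polynomial $\lambda$, positive on $\R^2$, such that $\lambda(a)^2=f(a)$ for every $a\in S$ with $f(a)\neq0$. For instance, $\lambda=\varepsilon+\mu^2$ will do, with $\varepsilon>0$ small and $\mu$ an interpolation polynomial. Set
$$f_0=\frac{2\lambda f}{f+\lambda^2},\qquad w=\frac{f-\lambda^2}{f+\lambda^2},\qquad f_i=wg_i\quad(1\leq i\leq4).$$
Since $4\lambda^2f+(f-\lambda^2)^2=(f+\lambda^2)^2$, we have
$$f=f_0^2+w^2f=f_0^2+f_1^2+\cdots+f_4^2.$$
The function $f+\lambda^2$ is everywhere positive. Hence $f_0$ and $w$ are continuous on $\R^2$, and $f_0,\ldots,f_4$ are regular on $M$, so in particular on $\R^2\setminus S$. For $i\geq1$ we have $f_i^2\leq w^2f$, and the continuous function $w^2f$ vanishes on $S$ by the choice of $\lambda$. Thus $f_i$ extends continuously by $0$ on $S$.
\end{proof}

\begin{ex}
Let us treat the function $f=p/q$ of \cite[Ex.~6.10]{FMQ}, where $p=p_1^2+p_2^2$ and $q=q_1^2+q_2^2$ with
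$$(p_1,p_2)=(x+y,\ x-y+y^2),\qquad (q_1,q_2)=(x+y^2,\ y).$$
Its only pole is the origin, where $f=2$, and none of the bounded fractions $p_iq_j/q$ has a limit there. The choice $\lambda=\sqrt2$ gives
$$f=\left(\frac{2\sqrt2\,p}{p+2q}\right)^2+\sum_{i,j}\left(\frac{p-2q}{p+2q}\cdot\frac{p_iq_j}{q}\right)^2,$$
and the last four terms tend to $0$ at the origin.
\end{ex}

The next two remarks are not needed in the sequel.

\begin{rem}
One square can be saved by the chord construction which Cassels uses in \cite{Ca}. Keep the notation of the proof and put $G=(g_1,\ldots,g_4)$. The semialgebraic cone $\R\cdot G(M)\subset\R^4$ has dimension at most three, so it misses some unit vector $e$. Then $W=G-\lambda e$ does not vanish on $M$. The quadratic equation $\|\lambda e+\tau W\|^2=f$ has the root $\tau=1$, and its other root gives a vector
$$F=\lambda e+\frac{\lambda^2-f}{\|W\|^2}\,W,$$
regular on $M$, with $\|F\|^2=f$. Let $a\in S$. If $f(a)=0$, then $F$ tends to $0$ at $a$. Otherwise $F$ tends to $\lambda(a)e$, because $\lambda^2-f$ vanishes at $a$ while $1/\|W\|$ is bounded near $a$ by properness of $\pi$. So four squares suffice in $\SR^0_{[l]}(\R^2)$. This is optimal, as the Motzkin polynomial is not a sum of three squares in $\R(x,y)$ \cite{CEP}.
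\end{rem}

\begin{rem}
For integers $k,l\geq1$, Theorem \ref{main} has no analogue for functions of class $C^k$. Indeed, $x^{2k+2}/(x^2+y^2)$ is of class $C^k$ and regular after one blowing-up, and by \cite[\S3]{BK} it is not a sum of squares of regulous functions of class $C^k$.
\end{rem}

\section{An explicit denominator in the ring $\SR^0_{[1]}(\R^2)$}

\subsection{Locally positive definite denominators}

For a non-zero polynomial $D$ and $a\in\R^2$, let $D_a$ be the non-zero homogeneous term of lowest degree in the Taylor expansion of $D$ at $a$.

\begin{defn}[\cite{FMQ}]
The polynomial $D$ is \emph{locally positive definite} at $a$ if $D_a>0$ on $\R^2\setminus\{a\}$.
\end{defn}

This property is stable under products, since $(DE)_a=D_aE_a$. If it holds at every point, the real zeros of $D$ are isolated, so there are finitely many of them.

\begin{lem}\label{radial}
Let $D$ be locally positive definite at $a$, and let $H$ be a vector of polynomials such that $F=H/D$ is bounded near $a$.
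\begin{enumerate}
\item There is a vector of polynomials $L$ such that $U=L/D_a$ is constant on each open half-line starting from $a$, and $F-U$ tends to $0$ at $a$.
\item After blowing up $a$, the map $F$ is regular at every real point of the exceptional curve.
\end{enumerate}
\end{lem}

\begin{proof}
Take $a$ as the origin and let $m=\deg D_a$. For each $v\neq0$ we have $H(tv)=O(t^m)$ as $t\to0$, so $H$ has no term of degree less than $m$. If $L$ is its part of degree $m$, then
$$F(tv)=\frac{L(v)+t\,\widetilde H(t,v)}{D_a(v)+t\,\widetilde D(t,v)}$$
with $\widetilde H,\widetilde D$ polynomial, and $D_a(v)>0$ for $v\ne0$. Letting $t\to0$, uniformly for $v$ in the unit circle, gives (1). Taking $v=(1,u)$ and $v=(u,1)$ gives the two charts of the blowing-up, and hence (2).
\end{proof}

\subsection{The sum of squares}

For $F,U\in\R^N$, put $F\wedge U=(F_iU_j-F_jU_i)_{i<j}$. Lagrange's identity reads
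$$\|F\|^2\|U\|^2=\langle F,U\rangle^2+\|F\wedge U\|^2.$$
The following statement and the case $l=1$ of Theorem \ref{main} together make up \cite[Thm.~6.9]{FMQ}.

\begin{thm}\label{denom}
Let $f=p/q$ be regulous, with $p=\sum p_i^2$ and $q=\sum q_j^2$ sums of squares of polynomials. Suppose that $q$ is locally positive definite at every point, and let $a_1,\ldots,a_n$ be the points of $\Z(q)\setminus\Z(f)$. Then $f$ is a sum of squares of elements of $\SR^0_{[1]}(\R^2)$ with the common denominator $q\,q_{a_1}\cdots q_{a_n}$.
\end{thm}

\begin{proof}
For $k=0,\ldots,n$, we construct a vector $F$ of fractions with denominator $q\,q_{a_1}\cdots q_{a_k}$, such that $\|F\|^2=f$ and $F$ has a limit at each of $a_1,\ldots,a_k$. These denominators are locally positive definite everywhere and have zero set $\Z(q)$, and such an $F$ is locally bounded, so Lemma \ref{radial} applies to it. For $k=0$, take $F=(p_iq_j/q)_{i,j}$.

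Let $F$ be the vector for $k-1$, let $a=a_k$, and take $U$ from Lemma \ref{radial}(1). We can write $U$ with denominator $q_a$, because $q_{a_1},\ldots,q_{a_{k-1}}$ do not vanish at $a$. Passing to the limit along half-lines in $\|F\|^2=f$ shows that $\|U\|^2=f(a)$ identically. Set
$$F'=\frac{1}{\sqrt{f(a)}}\,\bigl(\langle F,U\rangle,\ F\wedge U\bigr).$$
This vector has the required denominator, and $\|F'\|^2=f$ by Lagrange's identity. It has a limit at $a_1,\ldots,a_{k-1}$, since $F$ and $U$ do. At $a$ we have $F=U+o(1)$ with $U$ bounded, so $F'$ tends to $(\sqrt{f(a)},0)$. This completes the construction.

The vector obtained for $k=n$ also has a limit at the remaining points of $\Z(q)$, since its norm $\sqrt f$ tends to $0$ there. Its components are therefore regulous, and by Lemma \ref{radial}(2) they become regular after blowing up the finite set $\Z(q)$.
\end{proof}

\end{document}
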